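# The complexity of Haar integration on locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly, Seon and Ziegler showed that Haar integration on a few small matrix groups characterizes the counting class $\#\mathsf P_1$. They asked about further compact groups and about locally compact groups. We treat every locally compact group whose metric and operations are polynomial-time computable. On each such group, $n$ bits of a Haar integral can be computed in polynomial time with one $\#\mathsf P$ query. If the group is not totally disconnected, this is optimal in every presentation: Haar integration and Riemann integration are polynomial-time equivalent. The lower bound rests on a polynomial-time form of the solution of Hilbert's fifth problem.

## 1. Introduction

### 1.1 Previous results

Friedman [6] and Ko [9] determined the complexity of Riemann integration. In particular, $\int_0^1g$ is a polynomial-time real for every polynomial-time $g$ if and only if $\mathsf{FP}_1=\#\mathsf P_1$ [9, Theorem 5.32]. The subscript 1 means that inputs are unary.

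Haar measure is computable on computably compact groups, by Rute [13] and by Pauly, Seon and Ziegler [12]. Melnikov and Nies [10] treat totally disconnected locally compact groups. For general locally compact groups, an algorithm is implicit in Bishop's constructive version [1] of Cartan's existence proof [2]. These results give no complexity bounds.

The best complexity result I know of is in [12]. It extends the characterization of $\#\mathsf P_1$ to $U(1)$, $O(2)$, $SO(3)$, $O(3)$, $SU(2)$ and $U(2)$, using explicit parametrizations and their Jacobians. That paper leaves two directions open: the complexity for $SO(d)$ and further classes of compact groups, and the passage to locally compact groups.

A general group has no such parametrization. It may be infinite-dimensional or non-unimodular, and its codes may be distributed very unevenly.

### 1.2 Setting

A map between metric spaces has a *polynomial modulus* if arguments within $2^{-\mathrm{poly}(n)}$ have values within $2^{-n}$.

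**Definition.** A *polynomial-time group* consists of a topological group $G$, a compatible metric $d$ whose balls $B_R=\{x:d(e,x)\le R\}$ are compact, and a map $\xi:\{0,1\}^*\to G$. The values of $\xi$ are called *code points*, and $e$ is one of them. We require:

- **(G1)** $d(\xi(u),\xi(v))$ can be approximated within $2^{-n}$ in time $\mathrm{poly}(|u|+|v|+n)$.

For every $R$ we also require the following, with polynomials and algorithms that may depend on $R$.

- **(G2)** Every $x\in B_R$ is within $2^{-n}$ of a point with a code of length $\mathrm{poly}(n)$.
- **(G3)** Multiplication has a polynomial modulus on $B_R\times B_R$.
- **(G4)** From $1^n$ and codes of $x,y\in B_R$, one can compute in polynomial time codes of length $\mathrm{poly}(n)$ for points within $2^{-n}$ of $xy$ and of $x^{-1}$.

The metric need not be invariant. Inversion has a polynomial modulus on balls, because $d(x^{-1},y^{-1})=d(x^{-1}yy^{-1},x^{-1}xy^{-1})$.

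With their natural codes, examples include $SO(k)$, $U(k)$, $GL_k(\mathbb R)$, $GL_k(\mathbb Q_p)$, the $ax+b$ group, the dyadic solenoid and $\prod_kSO(k)$.

A *polynomial-time family* $(f_z)_{z\in\{0,1\}^*}$ consists of uniformly bounded real functions on $G$, supported in a common ball, such that:

- arguments within $2^{-\mathrm{poly}(|z|+n)}$ have $f_z$-values within $2^{-n}$;
- $f_z(\xi(u))$ can be approximated within $2^{-n}$ in time $\mathrm{poly}(|z|+|u|+n)$.

A *polynomial-time function* is such a family that does not depend on $z$.

Let $\mu$ be left Haar measure, and write $\mu(f)=\int f\,d\mu$. We normalize by $\mu(f_*)=1$, where $f_*\ge0$ is a fixed nonzero polynomial-time function. For compact $G$, the choice $f_*=1$ gives the Haar probability measure.

### 1.3 New results

Let $G$ be any polynomial-time group.

**Theorem A (upper bound).** For every polynomial-time family $(f_z)$, the integral $\mu(f_z)$ can be approximated within $2^{-n}$ in time $\mathrm{poly}(|z|+n)$ with one query to a $\#\mathsf P$ function. For a single function, one query to a $\#\mathsf P_1$ function suffices. In particular, Haar integrals are computable in polynomial space.

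**Theorem B (polynomial-time Lie coordinates).** Let $\pi:G'\to L$ be the quotient of an open subgroup $G'\le G$ by a compact normal subgroup of $G'$, where $L$ is a Lie group of dimension $D\ge1$. Then the Lie algebra of $L$ has a basis, identifying it with $\mathbb R^D$, such that:

1. $\exp$ maps $(-10,10)^D$ diffeomorphically onto an open set;
2. the structure constants are polynomial-time reals;
3. on $V=\pi^{-1}(\exp[-1,1]^D)$, the map $X=\log\circ\,\pi$ has a polynomial modulus and is polynomial-time computable at code points.

**Theorem C (equivalence).** Suppose $G$ is not totally disconnected. For every polynomial-time family $(g_z)$ on $[0,1]$, there are a polynomial-time family $(f_z)$ and a polynomial-time function $f^\circ$ on $G$ with
$$\int_0^1g_z(t)\,dt=\mu(f_z)/\mu(f^\circ).$$
Consequently:

- All polynomial-time functions on $G$ have polynomial-time Haar integrals if and only if $\mathsf{FP}_1=\#\mathsf P_1$.
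- All polynomial-time families on $G$ can be integrated in polynomial time if and only if $\mathsf{FP}=\#\mathsf P$.

Section 7 shows that the hypothesis of Theorem C cannot be dropped. The algorithms may contain finitely many constants that depend on the group.

### 1.4 Method

Cartan's argument obtains accuracy $2^{-n}$ from a combination of translates of a bump function that is constant to within about $2^{-n}$. Finding one directly is a linear program of exponential size.

We show that *constant* accuracy at polynomially many scales is enough (Section 3). Covering the remainder at successively finer scales is familiar from Vitali's theorem and Ornstein–Weiss quasi-tilings [11]. Here the volumes of the tiles are also unknown, and a renewal argument recovers them.

The constant-accuracy combinations have short descriptions (Section 4). These come from random products, in the spirit of Erdős and Rényi [3], and can be found in the polynomial hierarchy.

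Theorem B uses repeated squaring to turn constant-precision information into digits, as in Kitaev's phase estimation [8]. Decoding the digits requires the unknown Lie bracket, which we compute by iterating a contraction.

## 2. Preliminaries

### 2.1 Complexity theory

Let $\mathsf{FP}^{\mathsf{PH}}$ denote polynomial time with an oracle in some fixed level of the polynomial hierarchy. A real-valued function of strings is *PH-computable* if its $2^{-n}$-approximations can be computed in $\mathsf{FP}^{\mathsf{PH}}$, with $n$ in unary. We use three standard facts, for any oracle $O\in\mathsf{PH}$.

- **(F1)** Every $\#\mathsf P^O$ function can be approximated in $\mathsf{FP}^{\mathsf{PH}}$ within any fixed relative error (Stockmeyer [14]).
- **(F2)** The class $\mathsf{GapP}^O$ of differences of $\#\mathsf P^O$ functions contains the integer-valued $\mathsf{FP}^O$ functions. It is closed under uniform sums of exponential size and uniform products of polynomial size [5].
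- **(F3)** Every $\#\mathsf P^O$ function is computable in polynomial time with one $\#\mathsf P$ query (Toda–Watanabe [16]).

By (F1) and truncation, a sum of exponentially many bounded nonnegative PH-computable numbers can be estimated in $\mathsf{FP}^{\mathsf{PH}}$, with any fixed relative error plus any fixed absolute error. Binary search finds, in $\mathsf{FP}^{\mathsf{PH}}$, the maximum of exponentially many such estimates, or the first polynomial-length string satisfying a PH condition. We nest these operations only a bounded number of times.

### 2.2 An invariant metric

In Sections 2–5, fix an integer $R\ge1$ such that $B_R$ contains the supports of $f_*$ and all $f_z$. Fix a ball $\Omega=B_{R'}$ with $B_{R+3}B_1\subseteq B_{R'-1}$.

Following the usual Birkhoff–Kakutani construction, put
$$\tau(x)=\max(0,1-d(e,x)),\qquad \|g\|=\sup_w|\tau(gw)-\tau(w)|.$$
Then $\|g^{-1}\|=\|g\|$, $\|gh\|\le\|g\|+\|h\|$ and $\|g\|\ge\min(1,d(e,g))$. So $\rho(x,y)=\|x^{-1}y\|$ is a left-invariant metric. Write $U(r)=\{g:\|g\|\le r\}$. For $r<1$ we have $U(r)\subseteq B_r$.

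**Lemma 1.** There is an increasing integer polynomial $P$, with $P(n)\ge n$, such that the following hold for $x,y\in\Omega$.

1. If $d(x,y)\le2^{-P(n)}$, then $\rho(x,y)\le2^{-n}$.
2. If $\|g\|\le2^{-P(n)}$, then $d(x,xg)\le2^{-n}$ and $\|x^{-1}gx\|\le2^{-n}$.
3. There are lists $Y_n$ of at most $2^{P(n)}$ code points in $B_{R+3}$ with $B_{R+2}\subseteq Y_nU(2^{-n})$. Their codes have length at most $P(n)$ and are recognizable in time $\mathrm{poly}(n)$.
4. $\mu(U(2^{-n}))\ge2^{-P(n)}$.

Moreover, $\rho$ is PH-computable on code points in $\Omega$.

*Proof.* The difference $\tau(gw)-\tau(w)$ vanishes unless $w\in B_1\cup g^{-1}B_1$. So for $g=x^{-1}y$, only points $w$ in one fixed ball matter.

If $d(x,y)$ is small, (G3) shows that $x^{-1}yw$ is close to $x^{-1}xw=w$ on that ball. Since $\tau$ is 1-Lipschitz, (1) follows.

If $\|g\|$ is small, so is $d(e,g)$. Hence $xg$ and $gx$ are close to $x$. Applying (1) on a larger ball to $x$ and $gx$ gives (2). These arguments compose only a bounded number of polynomial moduli.

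For (3), take all codes up to the length supplied by (G2) and (1). Keep those whose distance from $e$, approximated within $1/8$, is below $R+5/2$. Then $\mu(B_{R+2})\le|Y_n|\,\mu(U(2^{-n}))$, which gives (4) after enlarging $P$.

Finally, $|\tau(x^{-1}yw)-\tau(w)|$ is polynomial-time computable and has a polynomial modulus. Its supremum is approximated by a maximum over exponentially many codes. ∎

### 2.3 Bump functions

Let $N$ be a large integer and $T=P(2N^2)+2$. Put $r_j=4^{-jN}$. For $1\le j\le N$ define
$$\varphi_j(g)=2^{-\min(\|g\|/r_j,\,T)}-2^{-T},\qquad v_j=\mu(\varphi_j),\qquad \delta_j=Tr_j.$$
The function $\varphi_j$ takes values in $[0,1]$, satisfies $\varphi_j(g^{-1})=\varphi_j(g)$, and vanishes outside $U(\delta_j)$. It is at least $1/4$ on $U(r_j)$. Thus, for large $N$,
$$v_j\ge2^{-T},\qquad \delta_j\le2^{-N}r_{j-1}\le2^{-N}.\tag{1}$$
The function $\varphi_j(x^{-1}y)$ is $2^{2N^2}$-Lipschitz for $\rho$ in each variable.

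Write
$$\operatorname{osc}_jF(y)=\sup_{\|g\|\le\delta_j}|F(yg)-F(y)|.$$
Since $|2^{\pm a}-1|\le a$ for $0\le a\le1$, we get from (1) that
$$\operatorname{osc}_j\varphi_i\le2^{-N}(\varphi_i+2^{-T})\qquad(i<j).\tag{2}$$
This relative bound allows a fixed ratio between consecutive scales, even in infinite dimension.

A *rough tiling at scale $j$* is a finitely supported positive measure $\nu_j$ such that
$$p_j(y)=\int\varphi_j(x^{-1}y)\,d\nu_j(x)$$
satisfies
$$0\le p_j\le1\text{ on }G,\qquad p_j\ge\tfrac78\text{ on }B_R,\qquad p_j=0\text{ outside }B_{R+2}.$$

All asymptotic estimates below are for $N\to\infty$ and are uniform in the scale indices.

## 3. From rough tilings to exponential accuracy

Suppose rough tilings $\nu_1,\dots,\nu_N$ are given. For $0\le i<j\le N+1$ put
$$\Pi_{ij}=\prod_{i<l<j}(1-p_l).$$
For $1\le i<j\le N$, let $M_{ij}=\nu_j(\varphi_i\Pi_{ij})$. For $1\le j\le N$, let $M_j(f)=\nu_j(f\Pi_{0j})$. Define
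$$w_N=1,\qquad w_i=\sum_{j=i+1}^NM_{ij}w_j,\qquad W(f)=\sum_{j=1}^NM_j(f)w_j.\tag{3}$$
These are finite expressions that do not involve $\mu$.

**Proposition 2.** There is $s\in[2/3,1]$ such that every continuous $f$ supported in $B_R$ with $|f|\le1$ satisfies
$$v_NW(f)=s\,\mu(f)+O\big(N\epsilon(f)+N^32^{-N}\big),$$
where $\epsilon(f)=\sup\{|f(yg)-f(y)|:y\in G,\ \|g\|\le2^{-N}\}$.

*Proof.* **Step 1: quadrature.** Let $C=\mu(B_{R+2})$. Left invariance gives $v_l\nu_l(G)=\mu(p_l)\le C$, so $\nu_l(G)\le C2^T$. Integrating (2) against $\nu_l$ gives
$$\operatorname{osc}_jp_l\le(1+C)2^{-N}\qquad(l<j).$$
Therefore $\operatorname{osc}_j\Pi_{ij}=O(N2^{-N})$.

For any continuous $F$,
$$|v_j\nu_j(F)-\mu(Fp_j)|=\left|\iint(F(x)-F(y))\varphi_j(x^{-1}y)\,d\nu_j(x)\,d\mu(y)\right|\le\mu(p_j\operatorname{osc}_jF).$$
Also $\operatorname{osc}_j(F\Pi_{ij})\le\operatorname{osc}_jF+|F|\operatorname{osc}_j\Pi_{ij}$. By (1) and (2), $\mu(p_j\operatorname{osc}_j\varphi_i)\le(1+C)2^{-N}v_i$. Hence, with
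$$Q_{ij}=\mu(\varphi_i\Pi_{ij}p_j)/v_i,$$
we have
$$M_{ij}v_j/v_i=Q_{ij}+O(N2^{-N}),\tag{4}$$
$$v_jM_j(f)=\mu(f\Pi_{0j}p_j)+O(\epsilon(f)+N2^{-N}).\tag{5}$$

**Step 2: renewal.** Put $Q_{i,N+1}=\mu(\varphi_i\Pi_{i,N+1})/v_i$. The identity $\Pi_{ij}p_j=\Pi_{ij}-\Pi_{i,j+1}$ shows that $(Q_{ij})_{i<j\le N+1}$ is a probability vector. Since $\varphi_i$ is supported in $B_R$, its tails satisfy
$$\sum_{j=k+1}^{N+1}Q_{ij}=\mu(\varphi_i\Pi_{i,k+1})/v_i\le8^{i-k}\qquad(i\le k\le N).$$

Define $s_{N+1}=0$, $s_N=1$, and $s_i=\sum_{j>i}Q_{ij}s_j$ for $1\le i<N$. All these numbers lie in $[0,1]$. Their differences $\Delta_i=s_i-s_{i+1}$ satisfy $\Delta_N=1$ and
$$\Delta_i=-\sum_{k=i+1}^N\Delta_k\sum_{j=k+1}^{N+1}Q_{ij}\qquad(i<N).$$
Downward induction gives $|\Delta_i|\le4^{i-N}$, because $\sum_{k>i}4^{k-N}8^{i-k}\le4^{i-N}$. With $s=s_1$ it follows that
$$|s_j-s|\le\tfrac13\,4^{j-N}\qquad(1\le j\le N).\tag{6}$$
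Taking $j=N$ shows $s\ge2/3$.

**Step 3: comparison.** The numbers $\tilde s_i=v_Nw_i/v_i$ satisfy $\tilde s_N=1$ and
$$\tilde s_i=\sum_{j=i+1}^N(M_{ij}v_j/v_i)\,\tilde s_j.$$
Let $E_i=\max_{i\le j\le N}|\tilde s_j-s_j|$. By (4),
$$E_i\le E_{i+1}+O(N^22^{-N})(1+E_{i+1}).$$
Hence $E_1=O(N^32^{-N})$.

Put $m_j=\mu(f\Pi_{0j}p_j)$. Then $|m_j|\le C8^{1-j}$ and $\sum_{j\le N}m_j=\mu(f)+O(8^{-N})$. By (5),
$$v_NW(f)=\sum_jv_jM_j(f)\tilde s_j=\sum_jm_js_j+O(N\epsilon(f)+N^32^{-N}).$$
By (6), replacing each $s_j$ by $s$ changes the last sum by $O(\sum_j8^{-j}4^{j-N})=O(4^{-N})$. This proves the proposition. ∎

## 4. Rough tilings in the polynomial hierarchy

**Proposition 3.** For all large $N$ and $1\le j\le N$, there is a rough tiling $\nu_j$ that places dyadic weights $a_i\in[0,2]$ at code points $x_i\in\Omega$. The indices $i$ are strings of length $\mathrm{poly}(N)$, and the map $(1^N,j,i)\mapsto(x_i,a_i)$ is in $\mathsf{FP}^{\mathsf{PH}}$.

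*Proof.* Write $\varphi=\varphi_j$, $v=v_j$ and $\delta=\delta_j$. Set
$$\ell=T+2N^2+N,\qquad q=2P(\ell)+2N,\qquad A=q^2,\qquad t=q(T+N).$$
All four numbers are polynomial in $N$, and $q$ is even. Steps 1–4 show that a suitable short description exists. Step 5 finds one.

**Step 1: one random factor.** Let $\sigma$ be the probability density
$$\sigma(g)=Z^{-1}\max(0,1-4t\|g\|).$$
By Lemma 1,
$$Z\ge\tfrac12\mu(U(1/(8t)))\ge2^{-\mathrm{polylog}\,N}.$$
The modular function is bounded on compact sets. So there is a constant $C_0$ with $\int\varphi(wb)\,d\mu(w)\le C_0v$ for all $b\in U(1/4)$. Choose a positive integer $\lambda\le\mathrm{polylog}\,N$ with $2^\lambda\ge4tC_0/Z$.

Let $h$ have density $\sigma$, let $a,b\in U(1/4)$, and let $\beta\ge1$ be an integer. We claim that
$$\rho(y,y')\le2^{-P(\beta+\lambda)}\quad\Longrightarrow\quad\big|\mathbb E[\varphi(y^{-1}ahb)-\varphi(y'^{-1}ahb)]\big|\le2^{-\beta}v.\tag{7}$$
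Indeed, left invariance gives
$$\mathbb E\,\varphi(y^{-1}ahb)=\int\sigma(a^{-1}yw)\,\varphi(wb)\,d\mu(w).$$
Only $w\in U(1/2)$ contribute. Replacing $y$ by $y'=yg$ multiplies the argument of $\sigma$ on the right by $w^{-1}gw$. By Lemma 1(2), this element has norm at most $2^{-\beta-\lambda}$. Since $\sigma$ is $(4t/Z)$-Lipschitz, (7) follows.

**Step 2: many products of few factors.** Choose independent elements $h_{l,k}$ with density $\sigma$, for $1\le l\le t$ and $1\le k\le A$. For a word $\omega\in\{1,\dots,A\}^t$, let
$$h_\omega=h_{1,\omega_1}\cdots h_{t,\omega_t}\in U(1/4),$$
and put
$$u(y)=\frac1{vA^t}\sum_\omega\varphi(h_\omega^{-1}y).$$
Then $\mu(u)=1$ and $u$ is supported in $U(1/2)$. Also, $u$ varies by at most $2^{-N}$ over $\rho$-distance $2^{-\ell}$.

Fix $\beta\le N$ and points $y,y'$ as in (7). The difference $u(y)-u(y')$ is the average over $\omega$ of $F(h_\omega)$, where
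$$F(x)=\big(\varphi(y^{-1}x)-\varphi(y'^{-1}x)\big)/v,\qquad |F|\le2^T.$$
Its $q$-th power is the average of $\prod_{k=1}^qF(h_{\omega^k})$ over $q$ independent uniformly random words $\omega^1,\dots,\omega^q$.

At each position, the $q$ letters are pairwise distinct with probability at least $1/2$. So, except with probability $2^{-t}$, some position $l$ has $q$ distinct letters.

Fix words with such a position $l$, and condition on all $h_{l',k}$ with $l'\ne l$. The $q$ factors $F(h_{\omega^k})$ are now independent. By (7), each has mean at most $2^{-\beta}$ in absolute value. Consequently
$$\mathbb E\,|u(y)-u(y')|^q\le2^{-\beta q}+2^{-t}2^{Tq}\le2\cdot2^{-\beta q}.$$
By Markov's inequality, $|u(y)-u(y')|>2^{1-\beta}$ has probability at most $2^{1-q}$.

There are at most $N2^{2P(\ell)}<2^{q-1}$ such triples $(y,y',\beta)$ with $y,y'\in Y_\ell$. Fix a choice of the $h_{l,k}$ that avoids all the corresponding bad events. Then
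$$|u(yg)-u(y)|\le2^{2-\beta}\quad\text{whenever } y\in G,\ \ P(\beta+\lambda)<N,\ \ \|g\|\le2^{-P(\beta+\lambda)-1}.\tag{8}$$
To see this, note that either both values vanish or $y,yg\in U(3/4)$. In the second case, replace both points by points of $Y_\ell$ within $2^{-\ell}$. The new points satisfy the hypothesis of (7), and the replacement costs at most $2^{1-N}\le2^{1-\beta}$.

**Step 3: spreading over the ball.** Put $c_0=1/(2\mu(U(1/2)))$. Some $y_0\in U(1/2)$ has $u(y_0)\ge2c_0$. Fix a constant $\beta_1\ge1$ with $2^{2-\beta_1}\le c_0$, and put
$$m=P(\beta_1+\lambda)+1,\qquad \beta_2=P(m)+\lceil\log_2N\rceil.$$
The numbers $m$, $P(m)$ and $P(\beta_2+\lambda)$ are polylogarithmic in $N$. So (8) applies to both $\beta_1$ and $\beta_2$ when $N$ is large. In particular, $u\ge c_0$ on $y_0U(2^{-m})$.

For $i=(b,\omega)$ with $b\in Y_m$, let $x_i^\circ=b\,y_0^{-1}h_\omega$, and put
$$S^\circ(y)=\sum_i\varphi((x_i^\circ)^{-1}y)=vA^t\sum_{b\in Y_m}u(y_0b^{-1}y).$$
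The covering property of $Y_m$ gives $S^\circ\ge c_0vA^t$ on $B_{R+2}$. For $\|g\|\le\delta\le2^{-N}$, estimate (8) with $\beta_2$ gives
$$|S^\circ(yg)-S^\circ(y)|\le vA^t\,2^{P(m)+2-\beta_2}\le4vA^t/N.$$

**Step 4: rounding.** Approximate $y_0^{-1}$ and the $h_{l,k}$ by code points. Compute each product $x_i^\circ$ from right to left, rounding by (G4) after each multiplication. If $\tilde h,\tilde g$ approximate $h,g$, then
$$\rho(\tilde h\tilde g,hg)\le\rho(\tilde g,g)+\|g^{-1}(\tilde h^{-1}h)g\|.$$
The exact partial products $g$ lie in $U(3/4)$, so Lemma 1 controls the last term. Thus errors accumulate additively. A working precision of $\mathrm{poly}(N)$ bits gives, in polynomial time, code points $x_i$ with $\rho(x_i,x_i^\circ)\le2^{-\ell}$.

Let $S(y)=\sum_i\varphi(x_i^{-1}y)$. Then
$$|S-S^\circ|\le2^{P(m)}A^t2^{2N^2-\ell}\le2^{P(m)-N}vA^t.$$
Also $vA^t\ge2^{t-T}\to\infty$. Together with Step 3, this gives
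$$S(yg)\ge1,\qquad S(yg)/S(y)=1+o(1)\qquad(y\in B_{R+2},\ \|g\|\le\delta).\tag{9}$$

**Step 5: search.** A *seed* consists of an integer $m\le N$ and $tA+1$ codes, with the polynomial length bound of Step 4. Every seed defines points $x_i$ by the same algorithm, run with a clock.

Replace an output by $e$ if the computation fails, or if its distance from $e$, approximated within $1/8$, exceeds $R'-1/2$. Then all $x_i$ lie in $\Omega$, and the seed from Step 4 is unaffected. Define $S$ as before.

Let
$$\chi(y)=\min\big(1,\max(0,R+1-d(e,y))\big).$$
Divide a nonnegative lower estimate of $\chi(x_i)$ by an (F1) estimate of $S(x_i)$, capping the result at 2. In this way we compute from the seed and $i$, in $\mathsf{FP}^{\mathsf{PH}}$, a dyadic $a_i\in[0,2]$ such that:

- $a_i=0$ if $\chi(x_i)=0$;
- $|a_iS(x_i)-\chi(x_i)|\le1/64$ if $S(x_i)\ge1$.

Strings that encode no index get weight zero. Put $p(y)=\sum_ia_i\varphi(x_i^{-1}y)$ and $E=\sup|p-\chi|$. For large $N$ we have $B_{R+1}U(\delta)\subseteq B_{R+2}$. So $p$ vanishes outside $B_{R+2}$, for every seed.

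For the seed from Step 4 and $y\in B_{R+2}$, write
$$p(y)=\sum_i\big(a_iS(y)\big)\frac{\varphi(x_i^{-1}y)}{S(y)}.$$
This is a convex combination over indices with $x_i\in yU(\delta)$. By (9), each of the numbers $a_iS(y)$ that occur is within $1/64+o(1)$ of $\chi(y)$. So this seed has $E\le1/32$.

For every seed, $p$ is $2^{\mathrm{poly}(N)}$-Lipschitz. We can therefore estimate $\min(1,E)$ within $1/64$ in $\mathsf{FP}^{\mathsf{PH}}$, by maximizing (F1) estimates over a net $Y_{\mathrm{poly}(N)}$.

Select the first seed whose estimate is at most $3/64$. One exists, and it has $E\le1/16$. Multiply its weights by $15/16$. Since $\frac{15}{16}\cdot\frac{17}{16}<1$ and $(\frac{15}{16})^2>\frac78$, the result is a rough tiling. ∎

## 5. Proof of Theorem A

Put $k=n+|z|+k_0$, for a large constant $k_0$. By Lemma 1(2), there is a polynomial choice $N=N(k)\ge2k$ with $\epsilon(f_z),\epsilon(f_*)\le2^{-2k}$.

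Take the tilings of Proposition 3, and apply Proposition 2 to fixed multiples of $f_z$ and $f_*$. Since $\mu(f_*)=1$ and $s\ge2/3$, a sufficiently large $k_0$ gives
$$\left|\frac{W(f_z)}{W(f_*)}-\mu(f_z)\right|\le2^{-n-1},\qquad W(f_*)\ge\frac1{2v_N}\ge\frac1{2\mu(B_1)}.$$

There are $O(N^2)$ numbers $M_{ij}$, $M_j(f_z)$ and $M_j(f_*)$, each of size at most $2^{\mathrm{poly}(N)}$. By (3), $W(f_z)$ and $W(f_*)$ are sums of at most $2^N$ monomials of degree at most $N$ in them. So it suffices to know these numbers to $\mathrm{poly}(N)$ bits. The recursion (3) and the final division then take polynomial time.

Each of the numbers has the form
$$\sum_\alpha a_{j,\alpha}F(x_{j,\alpha})\prod_l\Big(1-\sum_\gamma a_{l,\gamma}\,\varphi_l(x_{l,\gamma}^{-1}x_{j,\alpha})\Big).$$
Here $x_{j,\alpha}$ and $a_{j,\alpha}$ are the points and weights of $\nu_j$, and $F$ is $\varphi_i$, $f_z$ or $f_*$. The sums have exponential size, and the product has fewer than $N$ factors. All weights and function values are PH-computable, uniformly in their indices.

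Replacing them by $b$-bit approximations changes the expression by at most $2^{\mathrm{poly}(N)-b}$. So a polynomial $b$ suffices. After clearing denominators, (F2) shows that the approximate expressions are values of one $\mathsf{GapP}^O$ function, with $O\in\mathsf{PH}$.

Write each value as a difference of two $\#\mathsf P^O$ values. Concatenate these polynomially many integers in binary, by adding suitable multiples by powers of two. The result is a single $\#\mathsf P^O$ function of $(z,1^n)$. By (F3), one $\#\mathsf P$ query computes it.

For a single integrand, the query is a polynomial-time function of $1^n$. Its answer is therefore a $\#\mathsf P_1$ function of $1^n$. ∎

## 6. Proof of Theorem B

We use maximum norms, and write $e_1,\dots,e_D$ for the standard basis of $\mathbb R^D$.

### Step 1: multiplication with a trial bracket

Let $b$ be any antisymmetric bilinear map $\mathbb R^D\times\mathbb R^D\to\mathbb R^D$. Its coordinates are the vectors $b_{ij}=b(e_i,e_j)$ for $i<j$. We do not assume the Jacobi identity. Put $\operatorname{ad}_bY=b(Y,\cdot)$ and
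$$Y*_bZ=Y+\int_0^1\psi\big(e^{\operatorname{ad}_bY}e^{t\operatorname{ad}_bZ}\big)Z\,dt,\qquad \psi(\zeta)=\frac{\zeta\log\zeta}{\zeta-1}.$$
For $|Y|,|Z|\le4$ and small $|b|$, this is analytic in $(Y,Z,b)$, and
$$Y*_bZ=Y+Z+\tfrac12b(Y,Z)+O(|b|^2).$$
It is polynomial-time computable: truncate the power series after $O(n)$ terms and integrate the resulting polynomial in $t$.

If $b$ is the bracket of $L$, then $\exp(Y*_bZ)=\exp Y\exp Z$. Near zero this is the integral Baker–Campbell–Hausdorff formula [7, 15]. It extends to the stated range by analyticity.

Bracketing products from the left, define for $k\in\{-2,\dots,2\}^D$
$$\Gamma_k(b)=(k_1e_1)*_b\cdots*_b(k_De_D),\qquad H_k(b,Y)=\tfrac12\big(\Gamma_k(b)*_bY\big).$$
For $i<j$, define
$$\kappa_{ij}(b)=e_i*_be_j*_b(-e_i)*_b(-e_j).$$
We have $\Gamma_k(0)=k$, $H_k(0,Y)=(k+Y)/2$ and $\kappa_{ij}(b)=b_{ij}+O(|b|^2)$.

Hence there are $\varepsilon>0$ and an integer $\Lambda\ge1$, **depending only on $D$**, such that the following hold for $|b|\le\varepsilon$ and $|Y|\le3$.

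- **(B1)** $|H_k(b,Y)|\le11/4$. The map $H_k$ is $\frac23$-Lipschitz in $Y$ and $\Lambda$-Lipschitz in $b$.
- **(B2)** $|(-\Gamma_k(b))*_bY-(Y-k)|\le1/8$.
- **(B3)** The map $b\mapsto b-\kappa(b)$ is $\frac14$-Lipschitz and vanishes at $0$.

Put $K=12\Lambda$.

### Step 2: the basis

Take any basis $E_1,\dots,E_D$ of the Lie algebra. Code points are dense. So as $\eta\to0$, we can choose code points $g_i\in G'$ with $\log\pi(g_i)=\eta E_i+o(\eta)$.

Use these logarithms as the basis $e_i$. In this basis, the true bracket $c$ has size $O(\eta)$. Fix $\eta$ so small that assertion 1 of the theorem holds and
$$|c|\le\min\big(\varepsilon/4,\ 1/(4K)\big).$$
The codes of the $g_i$ are built into the algorithm. By construction, $X(g_i)=e_i$ exactly. Thus
$$\gamma_k=g_1^{k_1}\cdots g_D^{k_D}\quad\text{satisfies}\quad X(\gamma_k)=\Gamma_k(c).$$

### Step 3: the modulus and a finite table

The set $V$ is a compact neighbourhood of $e$. Choose $0<r<1$ with $U(r)\subseteq V$.

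If $\|g\|\le r/m$, then $g,g^2,\dots,g^m\in V$. Injectivity of $\exp$ gives $X(g^l)=lX(g)$ for $l\le m$, by induction. Hence $|X(g)|\le1/m$. For $x\in V$,
$$X(xg)=X(x)*_cX(g)=X(x)+O(1/m).$$
By Lemma 1 on a sufficiently large ball, moving $x\in V$ by $d$-distance $2^{-\mathrm{poly}(n)}$ changes $X(x)$ by at most $2^{-n}$. This proves the claim about the modulus.

By compactness, a finite table of code points and approximate $X$-values lets us estimate $X(x)$ within $1/8$ for every code point $x\in V$. We use (G1) to find a nearby entry. This table is also built into the algorithm.

### Step 4: digits

Let $x_0=x\in V$ be a code point, and let $n\ge3$. Given a code point $x_l\in V$, use the table and round to find a digit $k^{(l)}\in\{-2,\dots,2\}^D$ with
$$|2X(x_l)-k^{(l)}|\le3/4.$$
By (B2), the element $y_l=\gamma_{k^{(l)}}^{-1}x_l^2$ satisfies $|X(y_l)|\le7/8$. It is a word of bounded length in code points. So (G3), (G4) and Step 3 give a code point $x_{l+1}$ with
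$$|X(x_{l+1})-X(y_l)|\le2^{-n}.$$
In particular, $x_{l+1}\in V$. Its code has length $\mathrm{poly}(n)$, independently of $l$. We can therefore produce $2n$ digits in polynomial time.

The identity $x_l^2=\gamma_{k^{(l)}}y_l$ gives
$$X(x_l)=H_{k^{(l)}}(c,X(y_l)).$$
Decode the digits with a trial bracket $b$, by setting
$$\Phi_{x,n}(b)=H_{k^{(0)}}\big(b,H_{k^{(1)}}(b,\dots H_{k^{(2n-1)}}(b,0)\dots)\big).$$
By (B1), this function can be evaluated in polynomial time and is $3\Lambda$-Lipschitz in $b$. Moreover,
$$|\Phi_{x,n}(c)-X(x)|\le(2/3)^{2n}+2^{-n}\sum_{l\ge1}(2/3)^l\le3\cdot2^{-n}.\tag{10}$$

### Step 5: computing the bracket

For $i<j$, consider the fixed word
$$z_{ij}=(g_ig_jg_i^{-1}g_j^{-1})^K.$$
We have $X(z_{ij})=K\kappa_{ij}(c)$, and this has norm at most $5/16$ by (B3).

Compute a code point $\tilde z_{ij}\in V$ whose $X$-value is within $2^{-n}$ of $X(z_{ij})$, and compute its digits. Define
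$$\Psi(b)_{ij}=b_{ij}-\kappa_{ij}(b)+K^{-1}\Phi_{\tilde z_{ij},n}(b).$$
On $|b|\le\varepsilon$, the Lipschitz constant of $\Psi$ is at most $\frac14+3\Lambda/K=\frac12$. By (10),
$$|\Psi(c)-c|\le4\cdot2^{-n}/K\le2^{-n}.$$

Start at $b^{(0)}=0$ and iterate $\Psi$, with evaluation error at most $2^{-n}$. Then
$$|b^{(l+1)}-c|\le\tfrac12|b^{(l)}-c|+2^{1-n}.$$
For large $n$, the iterates stay within $\varepsilon/2$ of $c$, and hence in the domain of $\Psi$. After $n$ steps, $|b^{(n)}-c|=O(2^{-n})$. This proves assertion 2.

Finally, (10) gives $X(x)=\Phi_{x,n}(b^{(n)})+O(2^{-n})$, which proves assertion 3. ∎

## 7. Proof of Theorem C

We use the Gleason–Yamabe theorem [15]. It says that for every identity neighbourhood in a locally compact group, there are an open subgroup $G'$ and a compact normal subgroup of $G'$ inside that neighbourhood, such that the quotient is a Lie group.

Choose a neighbourhood that does not contain the identity component of $G$. That component lies in $G'$, and its image in the quotient $L$ is connected and nontrivial. So $D=\dim L\ge1$, and Theorem B applies.

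The image of $\mu|_{G'}$ under $\pi$ is a left Haar measure on $L$. By the formula for the differential of $\exp$ [4], in exponential coordinates it equals $\alpha J(Y)\,dY$ for some $\alpha>0$, where
$$J(Y)=\det\sum_{l\ge0}\frac{(-\operatorname{ad}_cY)^l}{(l+1)!}.$$
By Theorem B, $J$ is polynomial-time computable and bounded away from zero on $[-1,1]^D$.

Let $\theta(t)=3t^2-2t^3$. On $[-\frac12,\frac12]^D$ put
$$F_z(Y)=g_z\big(\theta(Y_1+\tfrac12)\big)\prod_{i=1}^D\theta'(Y_i+\tfrac12),$$
and put $F_z=0$ elsewhere. This is a polynomial-time family of continuous functions, and $\int F_z=\int_0^1g_z$. Define
$$f_z(x)=\begin{cases}F_z(X(x))/J(X(x)),&x\in V,\\0,&x\notin V.\end{cases}$$

These functions are supported in the compact set $V'=\pi^{-1}(\exp[-\frac12,\frac12]^D)$, which lies in the interior of $V$. So a finite table and (G1) let us return, for each code point $x$, a true statement among "$x\in V$" and "$x\notin V'$". In the first case we evaluate $f_z$ by Theorem B. In the second we output $0$.

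Thus $(f_z)$ is a polynomial-time family, and
$$\mu(f_z)=\alpha\int_0^1g_z.$$
The same construction applied to $g=1$ gives $f^\circ$ with $\mu(f^\circ)=\alpha$. This proves the ratio formula.

If all polynomial-time functions on $G$ have polynomial-time integrals, the ratio formula shows that the same holds on $[0,1]$. Then $\mathsf{FP}_1=\#\mathsf P_1$ by [9, Theorem 5.32].

For families, take any $\#\mathsf P$ function, with witnesses of length $m=\mathrm{poly}(|z|)$. Let $g_z$ have a tent of height 1 over each dyadic interval of length $2^{-m}$ that is indexed by an accepted witness, and let it vanish elsewhere. Then $2^{m+1}\int_0^1g_z$ is the number of witnesses. So polynomial-time integration of all families on $G$ implies $\mathsf{FP}=\#\mathsf P$.

Both converses follow from Theorem A. ∎

**The hypothesis cannot be dropped.** On $(\mathbb Z/2)^{\mathbb N}$, let $j\ge1$ be the first coordinate at which two points differ.

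- With the metric $2^{-j}$, the map $x\mapsto\sum_jx_j2^{-j}$ is polynomial-time computable and carries Haar measure to Lebesgue measure. So the conclusions of Theorem C hold.
- With the metric $2^{-2^j}$, a polynomial-time $f_z$ is determined within $2^{-n}$ by $O(\log(|z|+n))$ coordinates. So integration takes polynomial time unconditionally.

For a totally disconnected group, the complexity can therefore depend on the presentation. For every other group, it is that of Riemann integration in every polynomial-time presentation.
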